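\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm,a4wide}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}

\newcommand{\per}{\operatorname{per}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Pf}{\operatorname{Pf}}
\newcommand{\avg}{\operatorname*{avg}}
\newcommand{\Sym}{\mathfrak S}
\newcommand{\Alt}{\mathfrak A}
\newcommand{\CC}{\mathbb C}
\newcommand{\RR}{\mathbb R}
\newcommand{\ot}{\otimes}
\newcommand{\la}{\lambda}
\newcommand{\be}{\beta}
\newcommand{\ve}{\varepsilon}
\newcommand{\AGL}{\mathrm{AGL}}
\newcommand{\PGL}{\mathrm{PGL}}
\newcommand{\PSL}{\mathrm{PSL}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\SU}{\mathrm{SU}}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\begin{document}

\title{\Large\bf Lieb's permanental dominance conjecture in rank two}
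\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove Lieb's permanental dominance conjecture for Hermitian positive
semidefinite matrices of rank at most two. The result covers every order $n$,
every subgroup of the symmetric group $\Sym_n$ and every character. The stronger
permanent-on-top conjecture is known to fail in this rank. We also obtain
Lieb's inequality for the sum of such a matrix and a nonnegative diagonal matrix.
\end{abstract}

\section{Introduction}\label{sec:int}

The {\em normalized generalized matrix function} attached to a subgroup
$G\le\Sym_n$ and a character $\chi$ of $G$ is the function
\[
d_\chi(A)=\frac1{\chi(1)}\sum_{g\in G}\chi(g)\prod_{i=1}^n a_{i\,g(i)}
\]
of an $n\times n$ matrix $A=[a_{ij}]$. Schur~\cite{sch} proved that
$d_\chi(A)\ge\det A$ when $A$ is Hermitian positive semidefinite. In 1966,
Lieb~\cite{l} conjectured that under the same assumption
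\begin{equation}\label{lieb}
d_\chi(A)\le\per A .
\end{equation}
This is the {\em permanental dominance conjecture}; see Wanless~\cite{w} for a survey.

Most of the work on \eqref{lieb} concerns the {\em immanants}, for which $G=\Sym_n$.
James and Liebeck~\cite{jl} treated the diagrams with two rows, Pate~\cite{p} all
diagrams with $n\le13$, and Li~\cite{li} those with $n\le15$. A recent preprint of
Sra~\cite{sra} gives a computer-assisted proof for all immanants and defers
general subgroups to a companion paper. For arbitrary $G$ and $\chi$, the conjecture
holds for $n\le3$ by a theorem of Bapat and Sunder~\cite{bs}, and for $n=4$ by the work of
Zeng~\cite{z}. The trivial character of a Young subgroup was covered by Lieb himself.
For the trivial character of a wreath product $\Sym_k\wr\Sym_m$, inequality \eqref{lieb}
is Marcus's conjecture on block permanents, which Tubbenhauer~\cite{t} proved for $m\le4$
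and in some further ranges.

If $A$ has rank one, then \eqref{lieb} is obvious. Rank two is already enough to refute
the natural strengthenings of the conjecture. Soules's {\em permanent-on-top conjecture}
amounts to \eqref{lieb} with $\chi$ replaced by an arbitrary positive definite function, and
Shchesnovich~\cite{sh} disproved it with a $5\times5$ matrix of rank two. Drury's
counterexample~\cite{d} to the conjecture of Bapat and Sunder on Hadamard products has
rank two as well.

We show that Lieb's conjecture itself is true in this rank: inequality \eqref{lieb} holds
for all $n$, $G$ and $\chi$ if the rank of $A$ is at most two (Theorem~\ref{thm:main}).
The same then follows for the sum of such a matrix and a nonnegative diagonal matrix
(Corollary~\ref{cor:diag}). We do not settle the conjecture for general matrices of
higher rank.

The proof takes place in the space $(\CC^2)^{\ot n}$, where $d_\chi(A)$ is a multiple of a
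matrix element of a central idempotent. The permanent of a matrix of rank two with unit
diagonal is at least $(n+1)!\,e^{-n}$ (Proposition~\ref{prop:low}), so only groups of large
order need attention. Such a group usually contains an alternating group supported on one
orbit, or two alternating groups supported on the halves of an orbit. Since $\chi$ is a class
function, we may average over conjugation by that subgroup. By the Schur--Weyl duality, the
averaging restores the permanent-on-top inequality on the orbit, and the orbit can then be
removed (Propositions~\ref{prop:peel} and~\ref{prop:rem}). The transitive groups which
escape this argument are treated in Sec.~\ref{sec:tr}. Most of them yield to a bound by
absolute values. The last few, of degrees $5$, $6$ and $8$, are controlled by two classical
invariants of points on the projective line. Beyond the results quoted in
Sec.~\ref{sec:not}, which include bounds on the orders of primitive groups, all the steps can
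be checked by hand.

\section{Notation and definitions}\label{sec:not}

Let $A$ be positive semidefinite of order $n$ and rank at most two. Write
$a_{ij}=\langle v_i,v_j\rangle$ for vectors $v_i\in V=\CC^2$, with the inner product linear
in the first argument. Rescaling $v_i$ multiplies both sides of \eqref{lieb} by the same
factor, and both sides vanish if $v_i=0$. We therefore assume that all $v_i$ are unit
vectors. The symbol $\avg$ stands for the uniform average over a finite set.

The group $\Sym_n$ acts on $V^{\ot n}$ by permuting the factors. For
$v=v_1\ot\dots\ot v_n$ we have
\[
a(g):=\prod_i a_{i\,g(i)}=\langle gv,v\rangle .
\]
If $\chi$ is irreducible, then $E_\chi=\chi(1)\avg_{g\in G}\chi(g)\,g$ is the orthogonal
projection onto the isotypic component of type $\overline\chi$. Hence
\begin{equation}\label{proj}
d_\chi(A)=\frac{|G|}{\chi(1)^2}\,\|E_\chi v\|^2\le\frac{|G|}{\chi(1)^2},
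\qquad\text{and also}\qquad d_\chi(A)\le\sum_{g\in G}|a(g)| .
\end{equation}
For a reducible character, $d_\chi$ is a convex combination of the functions attached to its
constituents. For $G=\Sym_n$ we label the irreducible representations $\pi_\la$, their
dimensions $f_\la$, and the corresponding $d_\la$ and $E_\la$ by partitions $\la$.
If $\la$ has more than two rows, then $E_\la=0$ on $V^{\ot n}$.

For $I\subset[n]=\{1,\dots,n\}$ let $A[I]$ be the principal submatrix, let $a_I$ be the
function $a$ formed from $A[I]$, and put $p_I=\per A[I]$. Let $w_I$ be $\sqrt{|I|!}$ times
the orthogonal projection of $\bigotimes_{i\in I}v_i$ onto the symmetric tensors.
Then $\|w_I\|^2=p_I$.

A positive semidefinite operator on $V$ of trace one is described by its {\em Bloch vector}
in the unit ball of $\RR^3$. If two such operators have Bloch vectors $x$ and $y$, then the
trace of their product is $(1+x\cdot y)/2$. Let $x_i$ be the unit Bloch vector of the
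projection onto $v_i$, and set
\[
\bar x=\avg_i x_i,\qquad \be=|\bar x|^2 .
\]
With $[v_i,v_j]$ denoting the $2\times2$ determinant, we have
\begin{equation}\label{bloch}
|a_{ij}|^2=\frac{1+x_i\cdot x_j}2,\qquad
\big|[v_i,v_j]\big|^2=1-|a_{ij}|^2,\qquad
\sum_{i<j}\big|[v_i,v_j]\big|^2=\frac{n^2(1-\be)}4 .
\end{equation}

Given a positive definite function $b$ on a finite group $H$ and a unitary representation
$\pi$, the operator $\pi(b)=\sum_h b(h)\pi(h)$ is positive semidefinite. Let $\|b\|$ be the
largest of the norms of these operators. Thus $\|b\|\le c$ if and only if $c\,\delta-b$ is
positive definite, where $\delta$ is the indicator function of the identity. In particular,
restriction to a subgroup does not increase $\|b\|$. The function $a$ on $\Sym_n$ is positive
definite, $\|a\|$ is the largest eigenvalue of the Schur power matrix of $A$, and
\begin{equation}\label{traces}
\tr\pi_\la(a)=f_\la\,d_\la(A),\qquad \sum_\la f_\la\tr\pi_\la(a)=n! .
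\end{equation}

We will compare the orders of groups with the increasing sequence
\[
L_n=(n+1)!\,e^{-n}.
\]
The next table gives $L_n$, rounded down, and the largest order $P_n$ of a primitive subgroup
of $\Sym_n$ which does not contain the alternating group $\Alt_n$.
\[
\begin{array}{c|ccccccccc}
n&4&5&6&7&8&9&10&11&12\\ \hline
L_n&2.19&4.85&12.49&36.7&121.7&447.8&1812&8000&38260\\
P_n&-&20&120&168&1344&1512&1440&7920&95040
\end{array}
\]

The following four results will be used without proof.
\begin{enumerate}
\item[(A)] For a positive semidefinite matrix of order at most $3$, the largest eigenvalue of
the Schur power matrix equals the permanent~\cite{bs}.

\item[(B)] If a positive semidefinite $6\times6$ matrix $X$ is divided into $2\times2$ blocks
$X_{rs}$, then the permanent of the $3\times3$ matrix $[\per X_{rs}]$ is at most $\per X$;
see~\cite{t}, or \cite[Thm~A]{pp} for a proof by hand.

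\item[(C)] A square matrix with entries in $[0,1]$ and row sums $r_i$ has permanent at most
$\prod_i(1+r_i)/2$. Minc~\cite{mi} proved this for entries in $\{0,1\}$, and the general case
follows because both sides are affine in each entry.

\item[(D)] The list of primitive groups of small degree~\cite{si} gives the values of $P_n$
above, as well as $P_n\le20160$ for $13\le n\le15$ and $P_{16}=322560$. Apart from $\Alt_n$
and $\Sym_n$, the primitive groups of degree $5$ are $C_5$, $D_{10}$ and $\AGL_1(5)$, and those
of degree $6$ are $\PSL_2(5)$ and $\PGL_2(5)$. In degree $8$ only $\AGL_3(2)$ has order above
$336$. In degrees $7$, $8$, $9$ and $12$, the primitive groups of order above $L_n$ are
$2$-transitive. Finally, $P_n<3^n$ for all $n$, by Mar\'oti~\cite{ma}.
\end{enumerate}
Since $L_{13}>10^5$, $L_{14}>10^6$ and $L_n>3^n$ for $n\ge17$, we obtain
\begin{equation}\label{prim}
P_n\le L_n\quad\text{for $n=10$, $n=11$ and $n\ge13$},\qquad
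P_n\le12L_n\quad\text{for all $n\ge5$}.
\end{equation}

\section{Permanents and two-row immanants}\label{sec:per}

We begin with a lower bound for the permanent. Without the exponential factor it is a form of
Etayo's inequality for Bombieri norms~\cite{e}. The use of Jensen's inequality after a change
of measure is familiar in this subject; cf.~\cite{ae}.

\begin{prop}\label{prop:low}
We have $\per A\ge L_n\exp\big((n/2-1/3)\,\be\big)\ge L_n$.
\end{prop}

\begin{proof}
By Schur's lemma, the projection onto the symmetric tensors is $n+1$ times the mean of the
projections onto $z^{\ot n}$ over unit vectors $z\in V$. Hence
\[
\per A=(n+1)!\int_{S^2}\prod_i\frac{1+x_i\cdot y}2\,dy,
\]
where $dy$ is the uniform probability measure. The variable $u=(1+x_i\cdot y)/2$ is uniformly
distributed on $[0,1]$, so that
\[
\int\log u\,dy=-1,\qquad
\int y\log u\,dy=x_i\int_0^1(2u-1)\log u\,du=\frac{x_i}2 .
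\]
The probability density $h(y)=1+\bar x\cdot y$ satisfies
$\int h\log h\le\int h(h-1)=\be/3$. Jensen's inequality for the measure $h\,dy$ now gives
\[
\log\frac{\per A}{(n+1)!}\ge\sum_i\Big({-1}+\frac{x_i\cdot\bar x}2\Big)-\frac\be3
=-n+\Big(\frac n2-\frac13\Big)\be . \qedhere
\]
\end{proof}

Next we recall Lieb's expansion~\cite{l}. For disjoint nonempty sets $I$ and $J$, let
$t_s=t_s(I,J)$ be the sum of $a_{I\cup J}(g)$ over the permutations $g$ of $I\cup J$ which take
exactly $s$ elements of $I$ into $J$. Let $\rho_I$ be the operator on $V$ obtained from the
orthogonal projection onto $\CC w_I$ by taking the trace over all factors but one.

\begin{lem}\label{lem:cut}
All $t_s$ are nonnegative, $t_0=p_Ip_J$ and
$t_1=|I|\,|J|\,p_Ip_J\tr(\rho_I\rho_J)$. In particular,
\begin{equation}\label{fischer}
p_{I\cup J}\ge p_Ip_J\big(1+|I|\,|J|\tr(\rho_I\rho_J)\big)\ge p_Ip_J .
\end{equation}
\end{lem}

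\begin{proof}
The permutations counted by $t_s$ form a double coset of $\Sym_I\times\Sym_J$ with
$|I|!\,|J|!\binom{|I|}s\binom{|J|}s$ elements. It contains a product $\tau$ of $s$ disjoint
transpositions, and so
\[
t_s=\binom{|I|}s\binom{|J|}s\big\langle\tau(w_I\ot w_J),\,w_I\ot w_J\big\rangle .
\]
The inner product is the trace of the product of two positive semidefinite operators on
$V^{\ot s}$, namely the partial traces of $w_Iw_I^*$ and $w_Jw_J^*$. The inequality follows
from $p_{I\cup J}=\sum_st_s$.
\end{proof}

The inequality $d_\la(A)\le\per A$ for diagrams with two rows is due to James and
Liebeck~\cite{jl}. We need the following refinement in rank two. Averaging over cuts, as in
its proof, is a standard device for immanants; see~\cite{p,sra}.

\begin{prop}\label{prop:two}
For $\la=(n-j,j)$ we have
\[
d_\la(A)\le\avg_{|J|=j}\,p_J\,p_{[n]\setminus J}\le\per A .
\]
\end{prop}

\begin{proof}
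Put $I=[n]\setminus J$ and let $Y_J$ be the average of the elements of $\Sym_I\times\Sym_J$.
The projection $\pi_\la(Y_J)$ has rank one, and $\avg_JY_J$ is central. Hence
$\avg_JY_JE_\la=E_\la/f_\la$, and \eqref{proj} gives
\[
d_\la(A)=\frac1{f_\la}\binom nj\avg_J\|E_\la(w_I\ot w_J)\|^2 .
\]
On $S^{n-j}V\ot S^jV$ the operator $E_\la$ is the projection onto the irreducible
$\SU(2)$-submodule of dimension $n-2j+1$. By Schur's lemma, its partial trace over the second
factor is the scalar
\[
\frac{n-2j+1}{n-j+1}=f_\la\Big/\binom nj .
\]
Therefore $\|E_\la(w_I\ot w_J)\|^2$ is at most this scalar times $p_Ip_J$. This proves the
first inequality, and the second one follows from \eqref{fischer}.
\end{proof}

\begin{lem}\label{lem:22}
If $n=4$, then $\tr\pi_{(2,2)}(a)\le\min\{4,\per A\}$.
\end{lem}

\begin{proof}
The operator $E_{(2,2)}$ projects onto the $\SU(2)$-invariants. By H\"older's inequality,
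\[
\tr\pi_{(2,2)}(a)=12\,\|E_{(2,2)}v\|^2
=12\int_{\SU(2)}\prod_{i=1}^4\langle Uv_i,v_i\rangle\,dU
\le12\int_{\SU(2)}|U_{11}|^4\,dU=4 .
\]
Let $c_2,c_{22},c_3,c_4$ be the sums of $a(g)$ over the nontrivial conjugacy classes of $\Sym_4$,
labelled by cycle type. The vanishing of the immanants of shapes $(2,1,1)$ and $(1^4)$ reads
\[
3-c_2-c_{22}+c_4=0,\qquad 1-c_2+c_{22}+c_3-c_4=0 .
\]
It follows that
\[
\per A-\tr\pi_{(2,2)}(a)=-1+c_2-c_{22}+2c_3+c_4=6(c_2-2).
\]
Finally, $c_2=\sum_{i<j}|a_{ij}|^2\ge2$ by \eqref{bloch}.
\end{proof}

\section{Removable orbits}\label{sec:rem}

Let $O$ be an orbit of $G$ on $[n]$. We write $G^O$ for the group induced on $O$, $K_O$ for the
kernel of the action on $O$, and $M_O$ for the subgroup of $G$ fixing all points outside $O$.
The group $M_O$ can be viewed as a normal subgroup of $G^O$. For a group $N$ of permutations of
$O$, consider the positive definite function
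\[
a_O^N(h)=\avg_{u\in N}a_O(uhu^{-1}).
\]
We call $O$ {\em removable} if, for some $N\le M_O$, the restriction of $a_O^N$ to $G^O$ has
norm at most $p_O$.

\begin{prop}\label{prop:peel}
Let $O$ be a removable orbit and let $\chi'$ be the restriction of $\chi$ to $K_O$. Then
\[
d_\chi(A)\le p_O\;d_{\chi'}\big(A[\,[n]\setminus O\,]\big),
\]
where the last factor is $1$ if $O=[n]$.
\end{prop}

\begin{proof}
Put $O'=[n]\setminus O$. For $g\in G$ we have $a(g)=a_O(g|_O)\,a_{O'}(g|_{O'})$. Conjugation by
$N$ changes neither $\chi(g)$ nor $g|_{O'}$. Hence we may replace $a_O$ by $a_O^N$ in the sum
defining $d_\chi(A)$. The function
\[
g\mapsto\big(p_O\,\delta-a_O^N\big)(g|_O)\;\chi(g)\;a_{O'}(g|_{O'})
\]
is a product of three positive definite functions on $G$. Its sum over $G$ is therefore
nonnegative, which is the required inequality.
\end{proof}

Define $N_k\le\Sym_k$ to be the trivial group for $k\le3$, the normal Klein four-group for
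$k=4$, and $\Alt_k$ for $k\ge5$. If $k\ge4$, then every nontrivial normal subgroup of $\Alt_k$ or
of $\Sym_k$ contains $N_k$.

\begin{prop}\label{prop:rem}
An orbit $O$ is removable in each of the following cases.
\begin{enumerate}
\item $|O|=k$ and $M_O$ contains $N_k$.
\item $G^O$ preserves a partition of $O$ into two blocks of size $k\ge2$, and $M_O$ contains
$N_k\times N_k$.
\item $G^O$ preserves a partition of $O$ into three blocks of size two.
\end{enumerate}
\end{prop}

\begin{proof}
For a set $I$ with $k$ elements and $\la\vdash k$, put $B^I_\la=\pi_\la(a_I^{N_k})$. This operator
is the average of the $N_k$-conjugates of $\pi_\la(a_I)$. It equals $p_I$ for $\la=(k)$, and by
\eqref{traces} it vanishes if $\la$ has more than two rows. Let $q_I$ be the largest of the norms
$\|B^I_\la\|$ with $\la\ne(k)$.

Part 1 follows from the inequality $q_I\le p_I$. For $k\le3$ this is (A). For $k\ge5$ a diagram
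with two rows is not self-conjugate, so $\pi_\la$ stays irreducible on $\Alt_k$. Then $B^I_\la$ is
the scalar $d_\la(A[I])$, and Proposition~\ref{prop:two} applies. For $k=4$ we claim that
\begin{equation}\label{four}
q_I\le\min\{4,p_I\}.
\end{equation}
The shape $(2,2)$ is covered by Lemma~\ref{lem:22}. The module of shape $(3,1)$ is the sum of
three inequivalent lines for $N_4$. They are spanned by $\xi=\frac12(1,1,-1,-1)$ and its
permutations, and $B^I_{(3,1)}$ is diagonal in this basis. Its entry at $\xi$ is
\[
\sum_g a_I(g)\langle g\xi,\xi\rangle=t_0-t_2,
\]
where the $t_s$ refer to the cut $\{1,2\}\cup\{3,4\}$. By Lemma~\ref{lem:cut}, this is at most
$t_0=(1+|a_{12}|^2)(1+|a_{34}|^2)\le\min\{4,p_I\}$. This proves \eqref{four}.

For Part 2, denote the blocks by $I$ and $J$ and take $N=N_k\times N_k$. It is enough to bound the
norm of $a_O^N$ on $W=\Sym_k\wr\Sym_2$. Each irreducible representation of $W$ lies in a
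representation induced from some $\pi_\la\ot\pi_\mu$. There $a_O^N$ acts as a positive
semidefinite $2\times2$ block matrix $B$ with the diagonal blocks
\[
B^I_\la\ot B^J_\mu\qquad\text{and}\qquad B^I_\mu\ot B^J_\la .
\]
The norm of such a matrix is at most the sum of the norms of its diagonal blocks. If
$\la=\mu=(k)$, then the eigenvalues of $B$ are $t_0(I,J)\pm t_k(I,J)$, and they are at most $p_O$.
In all other cases
\begin{equation}\label{blocks}
\|B\|\le\max\{p_Iq_J+q_Ip_J,\ 2q_Iq_J\}.
\end{equation}
Recall that $p_O\ge L_{2k}$ by Proposition~\ref{prop:low}.

If $k=2$, then $p_I=1+c$ and $q_I=1-c$ for some $c\in[0,1]$, and similarly for $J$. Hence
\eqref{blocks} is at most $2<L_4$.

If $k=3$, then $q_I\le p_I$, while \eqref{traces} gives $q_I\le3-p_I/2$. With
$r_I=\max\{p_I,2\}\in[2,6]$ we thus have $q_I\le3-r_I/2\le2$. So $2q_Iq_J\le8$ and
\[
p_Iq_J+q_Ip_J\le9-(r_I-3)(r_J-3)\le12<L_6 .
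\]

If $k=4$, then $2q_Iq_J\le32$ by \eqref{four}, and $p_I+2q_I\le24$ by \eqref{traces}. When
$p_I,p_J\ge8$, we get $p_Iq_J+q_Ip_J\le4(p_I+p_J)\le p_Ip_J\le p_O$. Otherwise we may assume
that $p_J<8$, and then $p_Iq_J+q_Ip_J\le4(p_I+2q_I)\le96<L_8$.

Now let $k\ge5$. We may assume that $\la$ and $\mu$ have at most two rows, since otherwise $B=0$.
If $\la\ne\mu$, then the two summands of the induced representation are inequivalent irreducible
$N$-modules. As $B$ commutes with $N$, its off-diagonal blocks vanish, and
$\|B\|\le p_Ip_J\le p_O$. If $\la=\mu=(k-j,j)$ with $j\ge1$, then Proposition~\ref{prop:two} gives
\[
\|B\|\le2\,d_\la(A[I])\,d_\la(A[J])\le\avg\ 2\,p_{I'}p_{I''}p_{J'}p_{J''},
\]
where the average is over the decompositions $I=I'\sqcup I''$ and $J=J'\sqcup J''$ with
$|I''|=|J''|=j$. Among any three vectors in the unit ball of $\RR^3$, two have scalar product at
least $-1/2$. Hence two of the sets $I',I'',J'$, say $X$ and $Y$, satisfy
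$\tr(\rho_X\rho_Y)\ge1/4$. Moreover, $|X|\,|Y|\ge j(k-j)\ge4$. By \eqref{fischer} we get
$p_{X\cup Y}\ge2p_Xp_Y$. Two more applications of \eqref{fischer} show that every term of the
average is at most $p_O$. This completes Part 2.

For Part 3, take $N=1$ and $W=\Sym_2\wr\Sym_3$. Each irreducible representation of $W$ lies in the
six-dimensional representation induced from a character $\theta$ of $\Sym_2^3$. If $\theta$ is
trivial, then $a_O$ acts by the Schur power matrix of the Gram matrix of the three tensors $w_I$,
where $I$ runs over the blocks. The entries of this Gram matrix are the permanents of the
$2\times2$ blocks of $A[O]$, so the norm is at most $p_O$ by (A) and (B). If $\theta$ is
nontrivial, let $\theta_1,\theta_2,\theta_3\in\{\pm1\}$ be its values on the three transpositions,
and write the permanents of the diagonal blocks as $1+c_r$. The norm is at most the trace
\[
\sum_{\sigma\in\Sym_3}\ \prod_{r=1}^3\big(1+\theta_{\sigma(r)}c_r\big).
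\]
This is affine in each $c_r\in[0,1]$, and its values at the vertices of the cube are at most
$8<L_6$.
\end{proof}

\section{Transitive groups}\label{sec:tr}

\subsection{Bounds for the orders}

The ratio
\[
\gamma(r,s)=\frac{L_{r+s}}{L_rL_s}=\frac{(r+s+1)!}{(r+1)!\,(s+1)!}
\]
increases in both arguments, and
\begin{equation}\label{gamma}
\gamma(4,4)>25,\qquad\gamma(5,5)=77,\qquad\gamma(6,6)>245,\qquad\gamma(7,7)>800 .
\end{equation}
Also, $L_{2k}/k!$ increases with $k$, so that
\begin{equation}\label{twin}
2\,k!\le L_{2k}\qquad\text{for}\quad k\ge4 .
\end{equation}

\begin{lem}\label{lem:num}
Let $k\ge2$ and $m\ge3$. Then $k!^m\,m!\le12L_{km}$. If $(k,m)\ne(2,3)$, then also
\[
k!^m\Big(\frac{m+2}4\Big)^m\le L_{km}.
\]
\end{lem}

\begin{proof}
The two left hand sides are $1296$ and $421.875$ for $(k,m)=(3,3)$, and $384$ and $81$ for
$(2,4)$. The first one is $48$ for $(2,3)$. These cases follow from the table. For $k=2$ and
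$m\ge4$, increasing $m$ by one multiplies each left hand side by at most $2m+2$, because
$e(m+3)/2\le2m+2$. The right hand sides are multiplied by the larger number $(2m+2)(2m+3)/e^2$.
Increasing $k$ by one multiplies $L_{km}/k!^m$ by
\[
\prod_{i=2}^{m+1}\frac{km+i}{e\,(k+1)} .
\]
All these factors exceed one if $m\ge4$ and $k\ge2$, or if $m=3$ and $k\ge3$.
\end{proof}

Call a transitive group $H$ of degree $r$ {\em large} if $r\ge5$ and $H$ contains $\Alt_r$, or if
$H$ has two blocks of size $k\ge5$ and contains $\Alt_k\times\Alt_k$. The subgroup just named is
the socle of $H$. It is perfect, it lies in every nontrivial normal subgroup, and the quotient
by it is solvable. Its isomorphism type determines $r$.

\begin{lem}\label{lem:ord}
Let $H$ be a transitive group of degree $r\ge4$.
\begin{enumerate}
\item Suppose that $H$ has two blocks of size $k\ge4$, does not contain the corresponding group
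$N_k\times N_k$, and has no nontrivial block system with three or more blocks. Then $|H|\le L_r$.
\item If $H$ is not large, then $|H|\le12L_r$. If moreover $r=5$, then $|H|\le5L_r$.
\end{enumerate}
\end{lem}

\begin{proof}
In Part 1, the group $P$ induced on a block by its stabilizer is primitive. Suppose that $P$
contains $\Alt_k$. The elements of $H$ supported on the block form a normal subgroup of $P$. If
it were nontrivial, then $H$ would contain $N_k$ on this block and, by conjugation, on the other.
So it is trivial, and $|H|\le2\,k!\le L_{2k}$ by \eqref{twin}. If $P$ does not contain $\Alt_k$,
then $k\ge5$ and $|H|\le2P_k^2$. This is at most $L_{2k}$, by the table for $k=5,6$, and by
\eqref{prim} and \eqref{gamma} for $k\ge7$.

In Part 2, the case $r=4$ holds since $24<12L_4$. Primitive groups are covered by \eqref{prim}
and the inequality $20<5L_5$. Groups with a nontrivial system of at least three blocks are
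covered by Lemma~\ref{lem:num}. For two blocks of size $3$ or $4$ we have $72<12L_6$ and
$1152<12L_8$. The remaining groups fall under Part 1.
\end{proof}

\subsection{Sums of absolute values}

For $g\in\Sym_n$ put $\tau_g=\avg_i\,x_i\cdot x_{g(i)}\in[-1,1]$. By \eqref{bloch} and the
inequality of arithmetic and geometric means,
\begin{equation}\label{amgm}
|a(g)|\le\Big(\frac{1+\tau_g}2\Big)^{n/2}.
\end{equation}
The average of $\tau_g$ over a transitive group $H$ is $\be$. So for $n\ge2$ we have
\begin{equation}\label{half}
\avg_{g\in H}|a(g)|\le\frac{1+\be}2 .
\end{equation}

\begin{prop}\label{prop:abs}
The inequality $\sum_{g\in G}|a(g)|\le\per A$ holds in each of the following cases.
\begin{enumerate}
\item $G$ is $2$-transitive, $n\ge7$ and $|G|\le\frac{24}5L_n$.
\item $G\le\Sym_k\wr\Sym_m$, where $n=km$, $k\ge2$, $m\ge3$ and $(k,m)\ne(2,3)$.
\end{enumerate}
\end{prop}

\begin{proof}
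For Part 1, let $y^1,y^2,y^3\in\RR^n$ list the three coordinates of the vectors $x_i-\bar x$. They
lie in the subspace of vectors with zero sum, which is an absolutely irreducible $G$-module of
dimension $n-1$. We have $\tau_g=\be+\frac1n\sum_r\langle gy^r,y^r\rangle$ and
$\sum_r|y^r|^2=n(1-\be)$. The Schur orthogonality relations give
\[
\avg_{g\in G}\tau_g^2=\be^2+\frac{\sum_{r,s}\langle y^r,y^s\rangle^2}{n^2(n-1)}
\le\be^2+\frac{(1-\be)^2}6 .
\]
By \eqref{amgm}, $|a(g)|\le(1+\tau_g)^3/8\le(1+3\tau_g+4\tau_g^2)/8$. Therefore
\[
\avg_{g\in G}|a(g)|\le\frac5{24}\Big(1+\be+\frac{14}5\be^2\Big)\le\frac5{24}\,e^{3\be}.
\]
Since $n/2-1/3>3$, the claim follows from Proposition~\ref{prop:low}.

For Part 2, let $h_{rs}\in[0,1]$ be the average of $|a_{ij}|^2$ over $i$ in the $r$-th block and
$j$ in the $s$-th block. For a bijection $\sigma$ between these blocks,
\[
\prod_i|a_{i\,\sigma(i)}|\le\big(\avg_i|a_{i\,\sigma(i)}|^2\big)^{k/2}
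\le\avg_i|a_{i\,\sigma(i)}|^2 .
\]
The sum over all $\sigma$ is thus at most $k!\,h_{rs}$. The mean row sum of the matrix $[h_{rs}]$
is $m(1+\be)/2$. By (C) and the inequality of means,
\[
\sum_{g\in G}|a(g)|\le k!^m\per[h_{rs}]\le k!^m\Big(\frac{m+2+m\be}4\Big)^m
\le k!^m\Big(\frac{m+2}4\Big)^m e^{(m-1)\be},
\]
where we used $m^2/(m+2)\le m-1$. As $m-1<n/2-1/3$, it remains to apply Lemma~\ref{lem:num} and
Proposition~\ref{prop:low}.
\end{proof}

\subsection{Exceptional groups of degrees five, six and eight}

Fix an orthonormal basis $e_1,e_2$ of $V$ with $[e_1,e_2]=1$. For $S\subset[n]$ let $e_S$ be the
tensor with $e_1$ in the positions of $S$ and $e_2$ elsewhere. The dimension of the space of
$G$-invariant tensors is the number of orbits of $G$ on subsets.

\begin{prop}\label{prop:56}
Inequality \eqref{lieb} holds for the groups $\PSL_2(5)$ and $\PGL_2(5)$ of degree $6$, and for
the groups $C_5$, $D_{10}$ and $\AGL_1(5)$ of degree $5$.
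\end{prop}

\begin{proof}
For $C_5$, inequalities \eqref{proj} and \eqref{half} give $d_\chi(A)\le\frac52(1+\be)$, which is
at most $\per A$ by Proposition~\ref{prop:low}. The irreducible nonlinear characters of
$\PSL_2(5)$, $\PGL_2(5)$, $D_{10}$ and $\AGL_1(5)$ have degrees at least $3$, $4$, $2$ and $4$,
respectively. They satisfy $|G|/\chi(1)^2<L_n$, so only linear characters remain.

Realize $G_0=\PSL_2(5)$ as the rotation group of the icosahedron acting on its six diagonals.
Unit vectors along the diagonals have Gram matrix $1+C/\sqrt5$, where $C=[c_{ij}]$ is symmetric,
$c_{ii}=0$, $c_{ij}=\pm1$ for $i\ne j$, and $C^2=5$. Consider the multilinear form
\[
F(v_1,\dots,v_6)=\Pf\big[c_{ij}[v_i,v_j]\big]=\langle v,\psi\rangle,\qquad\psi\in V^{\ot6}.
\]
Up to a scalar, it is one of Joubert's invariants of six points; cf.~\cite{hmsv}.
The coefficient of $e_S$ in $\psi$ is zero unless $|S|=3$. In that case it is $\pm\det X$, where
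$X$ is the submatrix of $C$ with rows in $S$ and columns outside $S$. We have $XX^t=5-C[S]^2$, and
the eigenvalues of $C[S]$ are $2,-1,-1$ or their negatives. Hence $(\det X)^2=16$ and
$\|\psi\|^2=320$. Hadamard's inequality and \eqref{bloch} show that for unit vectors
\begin{equation}\label{had}
|F|^2=\big|\det\big[c_{ij}[v_i,v_j]\big]\big|
\le\prod_{i=1}^6\Big(\sum_j\big|[v_i,v_j]\big|^2\Big)^{1/2}\le27 .
\end{equation}

An element of $G_0$ permutes the six unit vectors up to sign, so it multiplies $\psi$ by $\pm1$.
Since $G_0$ is perfect, it fixes $\psi$. The tensor $\psi$ is also $\SU(2)$-invariant, and hence
orthogonal to $S^6V$. The group $G_0$ has two orbits on triples and one orbit on the subsets of
any other size. So its invariants form the space $S^6V\oplus\CC\psi$. The group $\PGL_2(5)$ is
$3$-transitive, and therefore acts on $\psi$ by its nontrivial linear character $\ve$. For
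$G=\PGL_2(5)$, formula \eqref{proj} now gives
\[
d_1(A)=\frac{\per A}6,\qquad d_\ve(A)=\frac{120\,|F|^2}{320}\le\frac{81}8<L_6 .
\]
The function attached to the trivial character of $G_0$ is the mean of these two.

The stabilizers of the sixth point in $G_0$ and $\PGL_2(5)$ are $D_{10}$ and $\AGL_1(5)$. Every
set of vertices of a regular pentagon is preserved by a reflection. Hence $E_\chi=0$ on
$V^{\ot5}$ for each linear character $\chi$ of either group which is nontrivial on $D_{10}$.
Write $\psi=\psi_1\ot e_1+\psi_2\ot e_2$. The tensors $\psi_1$ and $\psi_2$ are orthogonal, have
squared norm $160$, and transform by the nontrivial character $\ve$ of $\AGL_1(5)$. Since $D_{10}$
has eight orbits on subsets, its invariants form the space $S^5V\oplus\CC\psi_1\oplus\CC\psi_2$.
For $G=\AGL_1(5)$ we get $d_1(A)=\frac16\per A$, while \eqref{had} gives
\[
d_\ve(A)=\frac{20}{160}\sum_{r=1}^2|F(v_1,\dots,v_5,e_r)|^2
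=\frac18\max_{\|v_6\|=1}|F(v_1,\dots,v_6)|^2\le\frac{27}8<L_5 .
\]
The trivial character of $D_{10}$ again corresponds to the mean of $d_1$ and $d_\ve$.
\end{proof}

\begin{prop}\label{prop:8}
Inequality \eqref{lieb} holds for the group $G=\AGL_3(2)$ of degree $8$.
\end{prop}

\begin{proof}
Identify $[8]$ with $\mathbb F_2^3$, let $T$ be the group of translations, and let $\chi$ be
irreducible. The seven nontrivial characters of $T$ are conjugate under $G$. So if $\chi$ is
nontrivial on $T$, then $\chi(1)\ge7$ and $d_\chi(A)\le1344/49<L_8$. If $\chi$ is a nontrivial
character of $G/T=\GL_3(2)$, then $\chi(1)\ge3$ and the image of $E_\chi$ consists of
$T$-invariants. By \eqref{half} and Proposition~\ref{prop:low},
\[
d_\chi(A)\le\frac{1344}9\avg_{g\in T}a(g)\le75\,(1+\be)\le\per A .
\]

It remains to treat the trivial character. The group $G$ is transitive on the subsets of each
size other than four. The $4$-subsets form two orbits: the $14$ affine planes and the other $56$
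sets. Thus the $G$-invariants form the orthogonal sum $S^8V\oplus\CC\phi$, where
\[
\phi=4\sum_{\text{planes}}e_S-\sum_{\text{other $4$-sets}}e_S,\qquad\|\phi\|^2=280 .
\]
For a nonzero $t\in\mathbb F_2^3$ choose a plane $\Pi$ which meets each pair $\{i,i+t\}$ once. Let
$\eta_t$ be the product of the tensors $e_1\ot e_2-e_2\ot e_1$ placed in the positions $(i,i+t)$
with $i\in\Pi$. It is a signed sum of $e_S$ over the $16$ transversals $S$ of the four pairs.
These transversals are the graphs of the functions $\Pi\to\mathbb F_2$, and the sign is $+$ exactly
for the eight functions of even weight, which are the affine ones. So
$\langle\eta_t,\phi\rangle=8\cdot4+8=40$. As $\eta_t$ is orthogonal to $S^8V$, we conclude that
$\avg_{g\in G}g\eta_t=\phi/7$.

Each $g\eta_t$ equals $\pm\eta_{t'}$, and all seven values of $t'$ occur equally often. By the
inequality of means and \eqref{bloch},
\[
|\langle v,\phi\rangle|\le\sum_{t\ne0}\ \prod_{\{i,i+t\}}\big|[v_i,v_{i+t}]\big|
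\le\frac14\sum_{i<j}\big|[v_i,v_j]\big|^2\le4 .
\]
Therefore
\[
d_1(A)\le\frac{\per A}{30}+\frac{1344\cdot16}{280}=\frac{\per A}{30}+76.8<\per A,
\]
because $\per A\ge L_8>121$.
\end{proof}

\section{Permanental dominance}\label{sec:main}

We can now combine the preceding results.

\begin{thm}\label{thm:main}
Let $A$ be a Hermitian positive semidefinite $n\times n$ matrix of rank at most two. Then
$d_\chi(A)\le\per A$ for every subgroup $G$ of $\Sym_n$ and every character $\chi$ of $G$.
\end{thm}

\begin{proof}
Take a counterexample with the least possible $n$. By \eqref{proj} and
Proposition~\ref{prop:low},
\begin{equation}\label{big}
|G|>L_n .
\end{equation}
No orbit $O$ is removable. Indeed, otherwise Proposition~\ref{prop:peel}, the minimality of $n$
and \eqref{fischer} would give $d_\chi(A)\le p_O\,p_{[n]\setminus O}\le\per A$. In particular, all
orbits have at least four points, by Part 1 of Proposition~\ref{prop:rem}.

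Suppose first that $G$ is transitive and imprimitive. A nontrivial system of three or more blocks
is excluded by Part 2 of Proposition~\ref{prop:abs} and Part 3 of Proposition~\ref{prop:rem}. So
$G$ has two blocks of some size $k$. By Part 2 of Proposition~\ref{prop:rem}, we have $k\ge4$ and
$G$ does not contain $N_k\times N_k$. Now Part 1 of Lemma~\ref{lem:ord} contradicts \eqref{big}.

Suppose next that $G$ is primitive. It does not contain $\Alt_n$, by Part 1 of
Proposition~\ref{prop:rem}. From \eqref{prim} and \eqref{big} we get $n\in\{5,6,7,8,9,12\}$. The
degrees $5$ and $6$ are excluded by Proposition~\ref{prop:56}, and the group $\AGL_3(2)$ by
Proposition~\ref{prop:8}. By (D), the remaining groups are $2$-transitive of order at most $168$,
$336$, $1512$ and $95040$ for $n=7,8,9$ and $12$, respectively. Each of these numbers is less than
$\frac{24}5L_n$, so Part 1 of Proposition~\ref{prop:abs} gives a contradiction.

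Hence $G$ has at least two orbits. Call an orbit $O$ large if the group $G^O$ is large. For a large
orbit we have $M_O=1$, since otherwise $M_O$ would contain the socle of $G^O$ and $O$ would be
removable. We also have $M_O=1$ when $|O|=4$. Indeed, Part 2 of Proposition~\ref{prop:rem} shows
that $G^O$ is then $\Alt_4$ or $\Sym_4$, and Part 1 shows that $M_O$ does not contain $N_4$.

Let $O$ be a large orbit. We claim that $K_{O'}\le K_O$ for some orbit $O'\ne O$. If not, then the
image in $G^O$ of each of the normal subgroups $K_{O'}$ contains the socle. The socle is perfect,
so it also lies in the image of the iterated commutator of these subgroups. This commutator is
contained in $\bigcap_{O'\ne O}K_{O'}=M_O=1$, which is impossible. If the orbit $O'$ in the claim is
itself large, then $K_{O'}=K_O$, because all proper quotients of $G^{O'}$ are solvable. In that case
$G^O\cong G^{O'}$ and $|O|=|O'|$.

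We now divide $[n]$ into pieces and give each piece a cost. An orbit $O$ which is not large is a
piece of cost $|G^O|$. The large orbits are sorted into classes with a common kernel $K_O$, and the
union of a class is a piece. A class with at least two orbits has cost $|G^O|$, where $O$ is any of
its members. A class with a single orbit has cost $1$; by the claim, the action on this orbit is
determined by the action on an orbit which is not large. Consequently $|G|$ is at most the product
of all costs. If there are no large orbits but there is an orbit $O$ with four points, we lower the
cost of one such orbit to $1$. The bound for $|G|$ remains valid since $M_O=1$.

Call a union of pieces {\em cheap} if it has $r$ points and the product of its costs is at most
$L_r$. Every class of large orbits is cheap, by \eqref{twin}, and so is an orbit whose cost was
lowered. If there is no piece of either kind, then all orbits have at least five points and none is
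large. In this case the union of any two orbits is cheap, by Part 2 of Lemma~\ref{lem:ord} and the
inequalities $5\cdot12<\gamma(5,5)$ and $12^2<\gamma(6,6)$. So a nonempty cheap union always exists.

Finally, every piece has some size $s\ge4$ and cost at most $12L_s$. Since $\gamma(4,4)>12$, adding
a piece to a nonempty cheap union gives a cheap union. It follows that $[n]$ is cheap. Thus
$|G|\le L_n$, contrary to \eqref{big}.
\end{proof}

Because the theorem covers all subgroups at once, it extends to a class of matrices of arbitrary
rank.

\begin{cor}\label{cor:diag}
Let $A=B+D$, where $B$ is positive semidefinite of rank at most two and $D$ is diagonal with
nonnegative entries. Then $d_\chi(A)\le\per A$ for every subgroup $G$ of $\Sym_n$ and every
character $\chi$ of $G$.
\end{cor}

\begin{proof}
For $I\subset[n]$ let $\chi_I$ be the restriction of $\chi$ to the subgroup of $G$ fixing all points
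outside $I$. Expanding in the entries of $D$, we get
\[
\per A-d_\chi(A)=\sum_{I\subset[n]}\Big(\prod_{i\notin I}D_{ii}\Big)
\big(\per B[I]-d_{\chi_I}(B[I])\big).
\]
Every term is nonnegative by Theorem~\ref{thm:main}.
\end{proof}

\begin{thebibliography}{99}

\bibitem{ae}
N. An{a}ri and F. Ebrahimnejad,
{\it Optimal $e^{(\gamma+o(1))n}$-approximation of the permanent of positive semidefinite
matrices}, arXiv:2605.21946.

\bibitem{bs}
R. B. Bapat and V. S. Sunder,
{\it An extremal property of the permanent and the determinant},
Linear Algebra Appl. {\bf 76} (1986), 153--163.

\bibitem{d}
S. W. Drury,
{\it A counterexample to a question of Bapat and Sunder},
Electron. J. Linear Algebra {\bf 31} (2016), 69--70.

\bibitem{e}
U. Etayo,
{\it A sharp Bombieri inequality, logarithmic energy and well conditioned polynomials},
Trans. Amer. Math. Soc. {\bf 374} (2021), 5113--5129.

\bibitem{hmsv}
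B. Howard, J. Millson, A. Snowden and R. Vakil,
{\it A description of the outer automorphism of $S_6$, and the invariants of six points in
projective space}, J. Combin. Theory Ser. A {\bf 115} (2008), 1296--1303.

\bibitem{jl}
G. D. James and M. W. Liebeck,
{\it Permanents and immanants of Hermitian matrices},
Proc. London Math. Soc. (3) {\bf 55} (1987), 243--265.

\bibitem{li}
Y. Li,
{\it Lieb's permanental dominance conjecture for ordinary immanants through order fifteen},
arXiv:2609.13412.

\bibitem{l}
E. H. Lieb,
{\it Proofs of some conjectures on permanents},
J. Math. Mech. {\bf 16} (1966), 127--134.

\bibitem{ma}
A. Mar\'oti,
{\it On the orders of primitive groups},
J. Algebra {\bf 258} (2002), 631--640.

\bibitem{mi}
H. Minc,
{\it Upper bounds for permanents of $(0,1)$-matrices},
Bull. Amer. Math. Soc. {\bf 69} (1963), 789--791.

\bibitem{p}
T. H. Pate,
{\it Tensor inequalities, $\xi$-functions and inequalities involving immanants},
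Linear Algebra Appl. {\bf 295} (1999), 31--59.

\bibitem{pp}
A. Prabha and Y. Pattekar,
{\it A sharp cut inequality and four-block bounds for Marcus's block-permanent conjecture with
$2\times2$ blocks}, arXiv:2612.27459.

\bibitem{sch}
I. Schur,
{\it \"Uber endliche Gruppen und Hermitesche Formen},
Math. Z. {\bf 1} (1918), 184--207.

\bibitem{sh}
V. S. Shchesnovich,
{\it The permanent-on-top conjecture is false},
Linear Algebra Appl. {\bf 490} (2016), 196--201.

\bibitem{si}
C. C. Sims,
{\it Computational methods in the study of permutation groups},
in: Computational Problems in Abstract Algebra, Pergamon, Oxford, 1970, pp. 169--183.

\bibitem{sra}
S. Sra,
{\it Lieb's permanental dominance conjecture for ordinary immanants},
arXiv:2612.21528.

\bibitem{t}
D. Tubbenhauer,
{\it Positivity in symmetric webs and block permanents},
arXiv:2611.22058.

\bibitem{w}
I. M. Wanless,
{\it Lieb's permanental dominance conjecture},
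arXiv:2202.01867.

\bibitem{z}
S. Zeng,
{\it The general subgroup permanental-dominance conjecture in order four},
arXiv:2608.21749.

\end{thebibliography}

\end{document}
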